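\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\CF}{\mathit{CF}}

\begin{document}

\title{A short grid diagram proof of the genus bound from the tau-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K18}

\begin{abstract}
Starting from the grid diagram definition of $\tau$, we give a short proof that it is a knot invariant and that $|\tau(K_1)-\tau(K_2)|\leq g$ if $K_1$ and $K_2$ cobound a connected surface of genus $g$. The invariance of grid homology is not assumed. All the chain-level identities come from the pairing of rectangles which shows that $\del^2=0$.
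\end{abstract}

\maketitle

\section{Introduction}

A grid diagram records a link by two permutations, and two diagrams of the same link are related by a sequence of elementary moves \cite{Cro95,Dyn06}. Knot Floer homology can be computed by counting rectangles in such a diagram \cite{MOS09}, and its invariance can be proved in the same language \cite{MOST07}.

The invariant $\tau$ is an integer extracted from this theory \cite{OS03,Ras03}. Ozsv\'ath and Szab\'o proved with holomorphic curves that it changes by at most $g$ across a cobordism of genus $g$; this implies the Milnor conjecture, first established in \cite{KM93}. Sarkar \cite{Sar11}, in the spirit of Rasmussen \cite{Ras10}, proved the inequality with grid diagrams. He attaches chain maps to seven kinds of moves, and takes from \cite{MOST07} the quasi-isomorphisms that count pentagons and snail-like domains. The simplest version known to us is that of Ozsv\'ath, Stipsicz and Szab\'o \cite[Chapter 8]{OSS15}; see also Cavallo \cite{Cav18}. It rests on the invariance of grid homology, which needs case analyses of pentagons and of hexagons for commutations and a mapping cone argument for stabilisations. It then needs a further argument for births.

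In this paper we prove the whole theorem, invariance included, without those arguments. The point is that $\tau$ only concerns the top homology class of a finite-dimensional complex. There is an operator $\psi$, counting rectangles through one or two given squares, which is injective on this class and has an explicit left inverse there. For each move that changes the complex, we observe that \emph{$\psi$ factors through the complex of the new diagram}. The first factor therefore preserves the top class, and no homotopy inverse has to be constructed. One such factorisation handles commutations, and another handles stabilisations, births and deaths together. Apart from Morse theory and the existence of grid diagrams, we quote only Cromwell's theorem and the elementary facts (G1)--(G3) below.

Much of the material is not new. The outline, by births, saddles and a normal form, is that of \cite{Sar11,OSS15}. The top class for links and its behaviour under mirroring are studied in \cite{Cav18}. Lemma~\ref{lem:key} is one of the known relations among basepoint actions; see \cite{BL12,Sar15,Zem17,LC17}. Our commutation map is in essence the pentagon map of \cite{MOST07}, although we obtain it differently. Our destabilisation maps are familiar from \cite[Chapters 5 and 8]{OSS15}. Grid complexes carrying several Maslov gradings at once are used in \cite{OSS17,BD26}. What we believe to be new is the factorisation argument, together with the derivation of the commutation map from the single identity \eqref{eq:main}.

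\section{Knot cobordisms}

Links in $S^3$ are oriented, and cobordisms are smooth oriented surfaces properly embedded in $S^3\times[0,1]$. A \emph{saddle} is an oriented band move; the reverse of a saddle is again a saddle. We write $L\sqcup\bigcirc_k$ for the split union of $L$ with a $k$-component unlink, and $\ol{L}$ for the mirror of $L$. The next lemma is a weak version of the normal form of \cite{KSS82}.

\begin{lem}\label{lem:normal}
Suppose that a connected cobordism of genus $g$ joins the knots $K_1$ and $K_2$. Then there are $b,d\geq0$ and a knot $K$ which is obtained from $K_1\sqcup\bigcirc_b$ by $2g+b$ saddles, and from $K_2\sqcup\bigcirc_d$ by $d$ saddles.
\end{lem}

\begin{proof}
Make the height function Morse, with $b$ births, $d$ deaths, and hence $2g+b+d$ saddles. A very small unknot can follow a generic path of points, which misses the moving link. So we may advance the births to the start and delay the deaths to the end. In between, isotopies and saddles take $K_1\sqcup\bigcirc_b$ to $K_2\sqcup\bigcirc_d$.

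After each saddle, regard the band that undoes it as a thin neighbourhood of an arc with ends on the link, and carry this arc along. Generic arcs are disjoint, so it misses all later bands. We end with $2g+b+d$ disjoint bands on $K_2\sqcup\bigcirc_d$, which together turn it into $K_1\sqcup\bigcirc_b$. Since the cobordism is connected, these bands connect the $d+1$ components of $K_2\sqcup\bigcirc_d$. Choose $d$ of them which already do so, and let $K$ be the result of these $d$ saddles.
\end{proof}

\section{Grid diagrams}

\subsection{Grid diagrams for $S^3$}
Divide a torus into $n^2$ squares by $n$ horizontal and $n$ vertical circles. A \emph{set of markings} consists of $n$ centres of squares, one in each row and one in each column. A grid with a set of markings $O=\{O_1,\dots,O_n\}$ is an \emph{$S^3$-grid diagram} of index $n$. A \emph{generator} is a set of $n$ lattice points, one on each circle. A \emph{rectangle from $x$ to $y$} is an embedded rectangle whose bottom-left and top-right corners form $x\setminus y$, whose other two corners form $y\setminus x$, and whose interior misses $x$. It is allowed to contain markings.

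For points $u,v$ of the plane, let $\mc{J}(u,v)$ be $\frac12$ if one is strictly above and to the right of the other, and $0$ otherwise; extend $\mc{J}$ bilinearly. Cut the torus along two of the circles to obtain $[0,n)^2$. Each set of markings $Y$ defines a \emph{Maslov grading}
\[
M_Y(x)=\mc{J}(x-Y,x-Y)+1.
\]
The following facts are part of the construction of the grid complex \cite[Section 2]{MOST07}, \cite[Chapter 4]{OSS15}.
\begin{enumerate}
\item[(G1)] $M_Y$ does not depend on the cuts. For a rectangle $R$ from $x$ to $y$ we have $M_Y(y)=M_Y(x)-1+2|R\cap Y|$, and this determines $M_Y$ up to a constant.
\item[(G2)] The generator formed by the top-left corners of the marked squares has $M_Y=0$. The one formed by their bottom-left corners has $M_Y=1-n$.
\item[(G3)] Let $n\geq2$, and consider all juxtapositions of two rectangles starting at $x$. Exactly $2n$ of them return to $x$, and their domains are the $n$ rows and the $n$ columns. The others fall into pairs with the same domain and the same final generator.
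\end{enumerate}

Let $C^-$ be the free $\F_2[U_1,\dots,U_n]$-module on the generators, graded by $M_O$ with each $U_i$ in grading $-2$. Put $U^R=\prod_{O_i\in R}U_i$. For a set $S$ of squares, let $|R\cap S|$ be the number of them covered by $R$, and define module maps
\[
\del^-x=\sum_y\sum_{R\colon x\to y}U^R\,y,\qquad
\Psi_Sx=\sum_y\sum_{R\colon x\to y}|R\cap S|\,U^R\,y.
\]
Let $m_i(S)$ be the number of squares of $S$ in the row of $O_i$ plus the number in its column. Then
\begin{equation}\label{eq:main}
\del^-\del^-=0,\qquad \del^-\Psi_S+\Psi_S\del^-=\sum_i m_i(S)\,U_i.
\end{equation}
Indeed, in each identity the weight of a juxtaposition depends only on its domain, so by (G3) only the rows and columns contribute. For $n=1$ all terms vanish.

Now expand in powers of the variables:
\[
\del^-=\del+\sum_iU_i\Phi_i+\cdots,\qquad \Psi_S=\psi_S+\sum_iU_i\Theta_i+\cdots.
\]
Thus $\del$ and $\psi_S$ only count rectangles that miss $O$, and $\Phi_i$ counts the rectangles $R$ with $R\cap O=\{O_i\}$. Let $C(O)$ be the $\F_2$-span of the generators with differential $\del$, and let $H_d(O)$ be its homology in grading $d$.

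\begin{lem}\label{lem:key}
The maps $\Phi_i$ and $\psi_S$ are chain maps on $C(O)$, of degrees $1$ and $-1$. If $m_i(S)$ is odd and $H_{d+1}(O)=0$, then $\Phi_i\psi_S$ induces the identity on $H_d(O)$.
\end{lem}

\begin{proof}
The degrees are given by (G1). The constant and linear terms of \eqref{eq:main} show that both maps commute with $\del$, and that
\[
\Phi_i\psi_S+\psi_S\Phi_i+\del\Theta_i+\Theta_i\del=m_i(S).
\]
On $H_d(O)$ the map $\psi_S\Phi_i$ vanishes, because it factors through $H_{d+1}(O)$.
\end{proof}

\subsection{Grid diagrams for links}
A \emph{link-grid diagram} $\mf{L}$ is a grid with two sets of markings, $O$ and $X$. It represents the link drawn by going from $X$ to $O$ in each row and from $O$ to $X$ in each column, with the vertical segments on top. A square containing both markings stands for a small split unknot. The \emph{Alexander grading} is
\[
A(x)=\tfrac12\bigl(M_O(x)-M_X(x)-(n-1)\bigr),
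\]
and each $U_i$ lowers it by $1$. By (G1), a rectangle $R$ from $x$ to $y$ satisfies
\begin{equation}\label{eq:alex}
A(y)=A(x)+|R\cap O|-|R\cap X|.
\end{equation}
So in $C^-$ and its quotients by some of the variables, the monomials with $A\leq a$ span a subcomplex $\mc{F}_a$. The \emph{level} of a non-zero homology class is the least $a$ such that it has a representative in $\mc{F}_a$.

Suppose that $\mf{L}$ represents a knot. Choose one $O$-marking, say $O_n$, to be \emph{special}; in the terminology of \cite{Sar11}, this makes $\mf{L}$ \emph{tight}. Put $\CF=C^-/(U_n)$, and let $\tau_{\mf{L}}$ be the least $a$ for which $H_*(\mc{F}_a\CF)\to H_*(\CF)$ is non-zero. By \cite{MOS09} this is the invariant $\tau$ of \cite{OS03}, but we will not use that fact. Our goal is the main theorem of \cite{Sar11}.

\begin{thm}\label{thm:main}
If a tight link-grid diagram $\mf{L}$ represents a knot $K$, then $\tau_{\mf{L}}$ depends only on the isotopy class of $K$; call it $\tau(K)$. If a connected cobordism of genus $g$ joins $K_1$ to $K_2$, then $|\tau(K_1)-\tau(K_2)|\leq g$.
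\end{thm}

\subsection{Moves on $S^3$-grid diagrams}
We consider two moves from a diagram $O$ to a diagram $O'$. For each we find a set $S$ with some $m_i(S)$ odd, and a factorisation into chain maps
\begin{equation}\label{eq:factor}
\psi_S\colon\ C(O)\xrightarrow{\ f\ }C(O')\xrightarrow{\ h\ }C(O)
\end{equation}
in which $f$ preserves the Maslov grading.

\subsubsection*{$S^3$-grid move (1): commutation}
Let $n\geq2$ and fix a vertical circle $\beta$. Given a set of markings $Y$, let $Y'$ be the result of exchanging the two columns next to $\beta$. Let $I_Y\subset\beta$ be the closed arc that runs upwards from the height of the marking of $Y$ in the left column to the height of the one in the right column. Writing $x_\beta$ for the point of $x$ on $\beta$, we have
\begin{equation}\label{eq:swap}
M_{Y'}(x)=\begin{cases}M_Y(x)+1&\text{if }x_\beta\in I_Y,\\ M_Y(x)-1&\text{otherwise.}\end{cases}
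\end{equation}
To see this, cut the torus just below the left marking and along a vertical circle other than $\beta$. The exchange lowers $\mc{J}(Y,Y)$ by $1$. It lowers $\mc{J}(x,Y)$ by $1$ if $x_\beta\in I_Y$, and otherwise does not change it.

\begin{lem}\label{lem:side}
Let $e\in I_Y$ lie at the middle height of a row. If a rectangle $R$ from $x$ to $y$ has $e$ on its boundary, then $M_{Y'}(y)\geq M_Y(x)$.
\end{lem}

\begin{proof}
By (G1) and \eqref{eq:swap}, it suffices to show that $R$ contains a marking when $y_\beta\notin I_Y$. If $R$ lies to the right of $e$, then $y_\beta$ is its top-left corner. Its left side therefore runs up from $e$ past the top of $I_Y$, and $R$ contains the right marking. If $R$ lies to the left of $e$, then $y_\beta$ is its bottom-right corner, and in the same way $R$ contains the left marking.
\end{proof}

Choose such a point $e\in I_O$, and let $S$ consist of the two squares next to it. Then $|R\cap S|$ is odd exactly when $e$ is on the boundary of $R$. Also, $m_i(S)$ is odd when $O_i$ is in one of the two exchanged columns.

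Setting every $U_i=1$ turns $\del^-$ and $\Psi_S$ into operators $D$ and $E$ on the $\F_2$-span of the generators. These operators \emph{do not depend on the markings}. They commute by \eqref{eq:main}, since $\sum_im_i(S)=2|S|$ is even.

Suppose that a linear map $F$ on this space satisfies $M_Z(y)\geq M_Y(x)+k$ whenever $y$ appears in $Fx$. Call the terms where equality holds the \emph{leading part} of $F$, from $Y$ to $Z$, of degree $k$. Leading parts compose, with their degrees adding. By (G1), the leading part of $D$ from $Y$ to $Y$, of degree $-1$, is the differential of $C(Y)$. Hence, if $F$ commutes with $D$, its leading part is a chain map $C(Y)\to C(Z)$. Now let
\begin{itemize}
\item $f$ be the leading part of $E$ from $O$ to $O'$, of degree $0$, which exists by Lemma~\ref{lem:side};
\item $h$ be the leading part of the identity from $O'$ to $O$, of degree $-1$, which exists by \eqref{eq:swap}.
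\end{itemize}
Then $hf$ is the leading part of $E$ from $O$ to $O$, of degree $-1$. By (G1), this is $\psi_S$.

\subsubsection*{$S^3$-grid move (2): destabilisation}
Let $n\geq2$ and fix a lattice point $c$. Suppose that a set of markings $Y$ has a marking $u$ in one of the four squares at $c$. Erasing $u$ and the two circles through $c$ gives a set of markings $Y'$ on a grid of index $n-1$. The generators of the small grid correspond, by $x\mapsto x+c$, to the generators of the large grid that contain $c$. Moreover,
\begin{equation}\label{eq:erase}
M_Y(x+c)=\begin{cases}M_{Y'}(x)&\text{if $u$ is to the top-left or bottom-right of $c$,}\\ M_{Y'}(x)-1&\text{otherwise.}\end{cases}
\end{equation}
Indeed, cut the torus along circles that miss $c$. No other point of $x$ or $Y$ lies between $c$ and $u$ in either coordinate, so the difference of the two gradings is $\mc{J}(c-u,c-u)=-2\mc{J}(c,u)$.

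The move applies when the top-left and bottom-right squares at $c$ both contain $O$-markings. We erase one of them, and the circles through $c$, to obtain $O'$. Put $f(x+c)=x$, and let $f$ vanish on the generators without $c$. By \eqref{eq:erase}, $f$ preserves the grading. Let $S$ consist of just one of the other two squares at $c$. Then $m_i(S)=1$ for both $O$-markings at $c$.

A rectangle that misses $O$ covers at most one of the four squares at $c$. If it covers one, then $c$ is its bottom-left or top-right corner, so it goes from a generator with $c$ to a generator without $c$. Therefore $\ker f$ is a subcomplex, and $\psi_S$ vanishes on it. The four squares merge into a marked square of $O'$, so the rectangles missing $O$ between generators with $c$ are exactly the rectangles of the small grid missing $O'$. Thus $f$ is a surjective chain map, and $\psi_S=hf$ for the chain map $h(x)=\psi_S(x+c)$.

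\begin{lem}\label{lem:top}
Every $S^3$-grid diagram has $H_0(O)\cong\F_2$ and $H_d(O)=0$ for $d>0$. For both moves, $f$ is an isomorphism on $H_0$, with inverse $\Phi_ih$ for any $i$ with $m_i(S)$ odd.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:key} and \eqref{eq:factor}, $\Phi_ih$ is a left inverse of $f$ on $H_d(O)$ whenever $H_{d+1}(O)=0$. In particular, $f$ is injective on the highest non-zero homology group. The two moves reduce any diagram to the one of index $1$, whose complex is $\F_2$ in grading $0$. By induction on the number of moves, $H_d(O)=0$ for $d>0$ and $\dim H_0(O)\leq1$. So $f$ is always injective on $H_0$.

It remains to see that $H_0(O)\neq0$. As in \cite[Section 5]{Sar11}, let $\Delta$ be the index-$n$ diagram whose markings lie on one closed line of slope $-1$, and let $x_\Delta$ consist of the lattice points on that line. By (G2), $x_\Delta$ has grading $0$. Every rectangle ending at $x_\Delta$ contains a marking, in its top-left square. The rectangles starting at $x_\Delta$ meet the line only at two corners, and they cancel in pairs, one pair for every two points of $x_\Delta$. Hence $x_\Delta$ spans a direct summand of $C(\Delta)$, and $H_0(\Delta)\neq0$. Commutations take $\Delta$ to any $O$ of the same index, so $H_0(O)\neq0$.
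\end{proof}

\subsection{Moves on link-grid diagrams}
For any link-grid diagram $\mf{L}$, let $t(\mf{L})$ be the level of the non-zero element of $H_0(O)$. We compare $t(\mf{L})$ and $t(\mf{L}')$ for three moves. The Alexander grading of $\mf{L}'$ is denoted by $A'$.

\subsubsection*{Link-grid move (1): commutation}
Exchange two adjacent columns. We allow this unless their four markings have distinct heights and the heights in one column alternate with those in the other around $\beta$. Then $t(\mf{L}')=t(\mf{L})$.

Indeed, if $I_O$ and $I_X$ were disjoint, then the heights would be distinct and would alternate. So we may choose $e\in I_O\cap I_X$ when we define $f$. If $y$ appears in $f(x)$, then $M_{O'}(y)=M_O(x)$ by definition, and $M_{X'}(y)\geq M_X(x)$ by Lemma~\ref{lem:side} applied to $X$. Thus $A'(y)\leq A(x)$, and Lemma~\ref{lem:top} gives $t(\mf{L}')\leq t(\mf{L})$. The reverse move is also a commutation, so equality holds. The same is true for rows, since reflection in a line of slope $1$ preserves $\mc{J}$ and the direction of rectangles.

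\subsubsection*{Link-grid move (2): destabilisation or death}
Suppose that $S^3$-grid move (2) applies at $c$, and that one of the four squares at $c$ contains an $X$-marking. Perform that move and erase this $X$-marking too. Put $\kappa=\frac12$ if it shared its square with an $O$-marking, which is the death of a split unknot. Otherwise put $\kappa=0$; this is a destabilisation. Then $t(\mf{L}')=t(\mf{L})+\kappa$.

Indeed, \eqref{eq:erase} applied to $O$ and to $X$ gives $A'(x)=A(x+c)+\kappa$. Using $f$, we get $t(\mf{L}')\leq t(\mf{L})+\kappa$. For the other inequality, choose $S$ and a marking $O_i$ at $c$ so that the erased $X$-marking lies either in $S$ or in the square of $O_i$. Two successive rectangles counted by $\Phi_i\psi_S$ contain exactly one $O$-marking between them, and at least one $X$-marking. By \eqref{eq:alex}, $\Phi_i\psi_S$ does not raise $A$. Hence $\Phi_ih(x)=\Phi_i\psi_S(x+c)$ lies in $\mc{F}_{A'(x)-\kappa}$, and Lemma~\ref{lem:top} gives $t(\mf{L})\leq t(\mf{L}')-\kappa$.

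\subsubsection*{Link-grid move (3): saddle}
Exchange the columns of the $X$-markings in two adjacent columns, leaving $O$ alone. The complex $C(O)$ does not change, and $|A'(x)-A(x)|=\frac12$ by \eqref{eq:swap}. So $|t(\mf{L}')-t(\mf{L})|\leq\frac12$.

\section{Main Theorem}

We use Cromwell's theorem \cite{Cro95,Dyn06}, \cite[Chapter 3]{OSS15} in the following form. Two toroidal link-grid diagrams of isotopic links, without doubly marked squares, are related by commutations of rows and columns, by destabilisations, and by their inverses. Each of these destabilisations deletes a column whose two markings lie in adjacent rows, and merges those rows.

\begin{lem}\label{lem:links}
The number $t(\mf{L})$ depends only on the isotopy class of the link $L$ represented by $\mf{L}$. It satisfies $t(L\sqcup\bigcirc_1)=t(L)-\frac12$, and it changes by at most $\frac12$ under a saddle.
\end{lem}

\begin{proof}
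The inverse of link-grid move (2), with $\kappa=0$, replaces a doubly marked square by a $2\times2$ diagram of the unknot. So we may assume that there are no such squares, and we only have to consider Cromwell's destabilisations. The column to be deleted has its markings in adjacent rows, so link-grid move (1) can exchange it with any neighbouring column. Slide it until its $O$-marking is immediately to the top-left or bottom-right of the other $O$-marking in those two rows. Deleting it is now link-grid move (2) with $\kappa=0$. This proves invariance.

Any diagram of $L$ arises from a diagram of $L\sqcup\bigcirc_1$ by link-grid move (2) with $\kappa=\frac12$. This gives the second claim.

Finally, as in \cite{Sar11}, every saddle can be realised on a grid. Choose a projection in which the band is a small flat square away from everything else, and model a neighbourhood of it on a $2\times2$ block. Let the two incoming strands enter the left column from below and the right column from above. Let the two outgoing strands leave the top row to the left and the bottom row to the right. The two ways of placing $X$-markings on a diagonal of the block give the two ways of joining these strands without crossings. Make the rest of the projection rectilinear with vertical overpasses, as in the usual construction of a grid diagram \cite{Cro95}, keeping other segments out of the rows and columns of the block. The two resulting diagrams differ by link-grid move (3).
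\end{proof}

Next we relate $t$ to $\tau$. The splitting \eqref{eq:split} and the duality in this proof are standard; compare \cite{MOST07,OSS15,Cav18}.

\begin{lem}\label{lem:knots}
If a tight link-grid diagram $\mf{L}$ represents a knot $K$, then $t(K)=\tau_{\mf{L}}=-t(\ol{K})$.
\end{lem}

\begin{proof}
Reflecting $\mf{L}$ in a horizontal circle gives a diagram of $\ol{K}$. The reflection $x\mapsto\ol{x}$ reverses all rectangles, and exchanges top-left corners with bottom-left corners. By (G1) and (G2), $M_{\ol{Y}}(\ol{x})=1-n-M_Y(x)$ for $Y=O,X$, and hence $A(\ol{x})=1-n-A(x)$. Thus $C(\ol{O})$ is the dual complex of $C(O)$. By Lemma~\ref{lem:top}, $H_d(O)$ vanishes unless $1-n\leq d\leq0$, and $H_{1-n}(O)\cong\F_2$. By linear algebra, a class has level at least $a$ exactly when it pairs non-trivially with a cocycle supported on the generators with $A\geq a$. So the non-zero element of $H_{1-n}(O)$ has level $1-n-t(\ol{K})$.

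Put $C_k=C^-/(U_{k+1},\dots,U_n)$, so that $C_0=C(O)$ and $C_{n-1}=\CF$. For $1\leq k<n$, let $S$ be the set of $X$-marked squares on an arc of the knot between $O_k$ and $O_n$. Then $m_i(S)$ is odd exactly for $i=k$ and $i=n$, so \eqref{eq:main} gives $\del^-\Psi_S+\Psi_S\del^-=U_k$ on $C_k$. By \eqref{eq:alex}, $\Psi_S$ lowers $A$ by at least $1$. Therefore the connecting homomorphism of
\[
0\longrightarrow\mc{F}_{a+1}C_k\xrightarrow{\ U_k\ }\mc{F}_aC_k\longrightarrow\mc{F}_aC_{k-1}\longrightarrow0
\]
has the right inverse $[z]\mapsto[\Psi_Sz]$. It follows that $H_d(\mc{F}_aC_{k-1})\cong H_d(\mc{F}_aC_k)\oplus H_{d+1}(\mc{F}_{a+1}C_k)$. Iterating, we obtain isomorphisms
\begin{equation}\label{eq:split}
H_d(\mc{F}_aC(O))\cong\bigoplus_{j=0}^{n-1}H_{d+j}(\mc{F}_{a+j}\CF)^{\oplus\binom{n-1}{j}}
\end{equation}
for all $a\leq\infty$, which commute with the maps induced by increasing $a$.

Take $a=\infty$. The summands with $j=0$ and $j=n-1$ show that $H_*(\CF)$ vanishes in positive and in negative gradings, and then $H_0(\CF)\cong H_0(O)\cong\F_2$. Its non-zero element has level $\tau_{\mf{L}}$, by definition. Now \eqref{eq:split} with $d=0$ gives $t(K)=\tau_{\mf{L}}$. With $d=1-n$ it gives $1-n-t(\ol{K})=\tau_{\mf{L}}-(n-1)$.
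\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:links} and~\ref{lem:knots}, $\tau_{\mf{L}}$ is a knot invariant, it equals $t$, and it changes sign under mirroring. Given the cobordism, take $K$, $b$ and $d$ from Lemma~\ref{lem:normal}. Apply Lemma~\ref{lem:links} to the saddles from $K_1\sqcup\bigcirc_b$ to $K$, and to the mirrors of the saddles from $K_2\sqcup\bigcirc_d$ to $K$:
\[
\tau(K)\leq\tau(K_1)-\frac b2+\frac{2g+b}{2},\qquad
\tau(\ol{K})\leq\tau(\ol{K_2})-\frac d2+\frac d2.
\]
Hence $\tau(K_2)\leq\tau(K)\leq\tau(K_1)+g$. Exchanging the roles of $K_1$ and $K_2$ gives the other inequality.
\end{proof}

\section{Applications}

For completeness, we recall how the Milnor conjecture follows \cite[Section 5]{Sar11}. The diagram of index $1$ shows that $\tau$ vanishes on the unknot, so $|\tau|$ is a lower bound for the four-ball genus.

\begin{thm}[\cite{KM93}]
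The four-ball genus and the unknotting number of the torus knot $T(p,q)$ both equal $\frac{(p-1)(q-1)}{2}$.
\end{thm}

\begin{proof}
Represent $T(p,q)$ on the grid of index $n=p+q$ with $O=\Delta$, placing each $X$-marking $q$ squares to the right of the $O$-marking in its row. Since $x_\Delta$ spans a direct summand which carries $H_0(\Delta)$, we have $\tau(T(p,q))=A(x_\Delta)$.

Cut the torus so that the $X$-markings lie on the line where the coordinates sum to $n$. Then $x_\Delta$ has $p+1$ points with coordinate sum $p$, and $q-1$ points with coordinate sum $n+p$. This gives
\[
\mc{J}(X,X)=0,\qquad \mc{J}(x_\Delta,x_\Delta)=(p+1)(q-1),\qquad 2\mc{J}(x_\Delta,X)=(p+1)q+(q-1)p.
\]
So $M_X(x_\Delta)=-pq$. As $M_O(x_\Delta)=0$, we find $A(x_\Delta)=\frac12(pq-p-q+1)$, which is the required lower bound. The four-ball genus is at most the unknotting number, and it is classical that this many crossing changes suffice to unknot $T(p,q)$.
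\end{proof}

\end{document}
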